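\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\CO{{\mathcal{O}}}
\def\OG{{\mathcal{O}G}}
\def\OP{{\mathcal{O}P}}
\def\OD{{\mathcal{O}D}}
\def\Br{\mathrm{Br}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\IBr{\mathrm{IBr}}
\def\Ind{\mathrm{Ind}}
\def\Irr{\mathrm{Irr}}
\def\Res{\mathrm{Res}}
\def\Tr{\mathrm{Tr}}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\def\tr{\mathrm{tr}}
\def\tenO{\otimes_{\mathcal{O}}}
\def\fm{{\mathfrak{m}}}
\def\fr{{\mathfrak{r}}}

\begin{document}

\title{Anchors of characters and relative traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kessar, K\"ulshammer and Linckelmann compared the anchors of an
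irreducible character with defect groups, Green vertices and Navarro
vertices, and showed that Morita equivalences with endopermutation
source preserve them. We derive their five main theorems by elementary
calculations with relative traces. The proofs use neither Kn\"orr's
theorem on vertices, nor Puig's structure theory of Morita
equivalences, nor Plesken's construction of lattices.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a complete discrete valuation ring $\CO$ whose
quotient field $K$ has characteristic $0$ and whose residue field $k$
has characteristic $p$. We take $K$ and $k$ to be splitting fields for
the finite groups under consideration and their subgroups. All modules
are finitely generated. Given a finite group $G$ and $\chi\in\Irr(G)$,
write $e_\chi$ for the corresponding central primitive idempotent of
$KG$. The group $G$ acts by conjugation on the order $\OG e_\chi$, and
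the fixed points form the local ring $Z(\OG e_\chi)$. Green's theory
\cite{Gr} therefore attaches to this order a conjugacy class of
$p$-subgroups. Barker \cite{Bar} used these subgroups for $p$-solvable
groups, and Kessar, K\"ulshammer and Linckelmann \cite{KKL} named them
and studied them in general.

\begin{defi}
An \emph{anchor} of $\chi$ is a minimal member of the set of subgroups
$P$ of $G$ for which $e_\chi=\Tr_P^G(d)$ for some $d\in(\OG e_\chi)^P$.
\end{defi}

The main results of \cite{KKL} are the five theorems below, numbered as
in that paper. Our purpose is to give simpler proofs. In the first two,
$P$ is an anchor of $\chi\in\Irr(G)$, $B$ is the block of $\OG$ to
which $\chi$ belongs, and $L$ is an $\OG$-lattice with character
$\chi$. We regard $\OG e_\chi$ as an $\CO(G\times G)$-module via
$(g,h)a=gah^{-1}$, and put $\Delta H=\{(h,h)\mid h\in H\}$ for
$H\le G$.

\begin{thm}\label{thmA}
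With this notation, the following are true.
\begin{enumerate}[\rm (a)]
\item Some defect group of $B$ contains $P$.
\item Some vertex of $L$ lies in $P$.
\item $O_p(G)$ lies in $P$.
\item The order $\OP e_\chi$ is local, and the extension
$\OP e_\chi\subseteq\OG e_\chi$ is separable.
\item Some vertex of the $\CO(G\times G)$-module $\OG e_\chi$ contains
$\Delta P$, and some vertex lies in $P\times P$. The group $\Delta P$
is itself a vertex precisely when $\chi$ has defect zero.
\end{enumerate}
\end{thm}

We write $\chi^\circ$ for the restriction of $\chi$ to the $p$-regular
elements.

\begin{thm}\label{thmB}
With the same notation, the following are true.
\begin{enumerate}[\rm (a)]
\item Suppose that $\chi^\circ\in\IBr(G)$. Then $\chi$ determines $L$
up to isomorphism, $L$ has vertex $P$, and $\OG e_\chi$ has vertex
$P\times P$.
\item Every local point $\tau$ of $P$ on $\OG e_\chi$ has a simple
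multiplicity module and satisfies $O_p(N_G(P_\tau))=P$. Furthermore,
$P$ is centric in a fusion system of $B$.
\item If the defect groups of $B$ are abelian, they are the anchors of
$\chi$.
\item Suppose that $\chi$ has height zero. Then $B$ has defect group
$P$, and $\OG e_\chi$ has vertex $P\times P$.
\end{enumerate}
\end{thm}

The substantial parts of these two theorems are \ref{thmB}(b) and (c).
In \cite{KKL}, following \cite{Bar}, they are deduced from Th\'evenaz's
work on duality \cite{TD} and from Kn\"orr's theorem \cite{K} (see
also Picaronny and Puig \cite{PiPu}). We prove them from one
observation: on the multiplicity algebra, the relative trace is a
nonzero symmetric linear form. The use of such forms goes back to
\cite{BR,PiPu,TD}, but none of the results of those papers is needed.
The proofs of \ref{thmA}(a), (b), (d) and \ref{thmB}(a), (d) in
\cite{KKL} are already short, and ours follow them in substance.

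\begin{thm}\label{thmC}
Let $B$ and $B'$ be blocks of $\OG$ and $\CO G'$ with defect groups $D$
and $D'$. Let $M$ be a $B$-$B'$-bimodule which induces a Morita
equivalence and has an endopermutation source as an
$\CO(G\times G')$-module. If this equivalence matches $\chi\in\Irr(B)$
with $\chi'\in\Irr(B')$, then some isomorphism $D\to D'$ maps an anchor
of $\chi$ onto an anchor of $\chi'$. In particular, characters matched
by a source algebra equivalence have isomorphic anchors.
\end{thm}

The proof in \cite{KKL} first characterises anchors inside a source
algebra, and then applies Puig's description \cite[\S 7]{Puig} of such
equivalences in terms of source algebras. We work instead with the
single map $M\to e_\chi M$. A minimal subgroup of $G\times G'$ from
which this map is a trace can be chosen inside a vertex of $M$, and it
projects onto an anchor on each side.

The last two theorems concern the vertices which Navarro \cite{N}
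defined for characters of $p$-solvable groups.

\begin{thm}\label{thmD}
Let $(Q,\delta)$ be a Navarro vertex of an irreducible character $\chi$
of a $p$-solvable group $G$, and suppose that $\chi^\circ\in\IBr(G)$.
Then some anchor of $\chi$ lies in $Q$, with equality if $p$ is odd or
$\delta=1_Q$.
\end{thm}

\begin{thm}\label{thmE}
Let $(Q,\delta)$ be a Navarro vertex of an irreducible character $\chi$
of a group $G$ of odd order. Then some anchor of $\chi$ contains $Q$.
\end{thm}

In \cite{KKL}, Theorem \ref{thmE} is obtained by constructing a lattice
with vertex $Q$, using Green's indecomposability theorem and a lemma of
Plesken \cite{P}. For the statement about anchors this construction can
be omitted, because an anchor also bounds the vertices of
$\OG e_\chi$-modules in characteristic $p$. The facts about special
characters which we quote for Theorems \ref{thmD} and \ref{thmE} are
listed in Section \ref{NavarroSection}; all of them are also quoted in
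\cite{KKL}.

Section \ref{TraceSection} records the consequences of Mackey's formula
which we need. Theorems \ref{thmA} and \ref{thmB} are proved in Section
\ref{AnchorSection}, Theorem \ref{thmC} in Section \ref{MoritaSection},
and Theorems \ref{thmD} and \ref{thmE} in Section \ref{NavarroSection}.
No result of \cite{KKL} is assumed.

\begin{rem}
The multiplicity module of $\tau$ is defined when the simple quotient
of $(\OG e_\chi)^P$ belonging to $\tau$ is a matrix algebra over $k$,
which is automatic for algebraically closed $k$. As in \cite{KKL}, this
is understood in the first sentence of Theorem \ref{thmB}(b). We use it
nowhere else. Theorem \ref{thmA} requires no splitting hypothesis at
all; see Remark \ref{nonsplit}.
\end{rem}

\section{Relative traces}\label{TraceSection}

Our reference for standard material is \cite{T}. Let $\Gamma$ be a
finite group and $U$ an $\CO\Gamma$-module. For $Y\le X\le\Gamma$ we
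denote by $U_Y^X$ the image of $\Tr_Y^X:U^Y\to U^X$. A $\Gamma$-algebra
$E$ is \emph{primitive} if $E^\Gamma$ is local. Its \emph{defect
groups} are then the minimal subgroups $X$ for which the ideal
$E_X^\Gamma$ of $E^\Gamma$ contains $1$, and they form one conjugacy
class of $p$-subgroups. By Higman's criterion, $U$ is relatively
$X$-projective if and only if $\id_U\in\End_\CO(U)_X^\Gamma$, and the
vertices of an indecomposable $U$ are the defect groups of
$\End_\CO(U)$.

The next two lemmas are standard in Green's theory. Note that the map
$\mu$ in the first need not be multiplicative.

\begin{lem}\label{mackey}
Let $H$ and $X$ be subgroups of $\Gamma$, let $u\in U_X^\Gamma$, and
let $\mu:U\to E$ be a homomorphism of $\CO H$-modules. Then
$$\mu(u)\in\sum_{g\in\Gamma}E^H_{H\cap{}^gX}.$$
If $E$ is a primitive $H$-algebra and $\mu(u)=1$, then some conjugate
of $X$ contains a defect group of $E$.
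\end{lem}

\begin{proof}
Write $u=\Tr_X^\Gamma(v)$. By Mackey's formula,
$\mu(u)=\sum_g\Tr^H_{H\cap{}^gX}(\mu({}^gv))$, where $g$ runs over
representatives of $H\backslash\Gamma/X$. For the second statement, if
a sum of ideals of a local ring contains $1$, then so does one of the
ideals.
\end{proof}

\begin{lem}\label{green}
Let $U$ be a relatively $X$-projective $\CO\Gamma$-module, let
$H\le\Gamma$, and let $U_0$ be a direct summand of $\Res^\Gamma_H(U)$.
\begin{enumerate}[\rm (i)]
\item If $U_0$ is indecomposable, then some conjugate of $X$ contains a
vertex of $U_0$.
\item If $H$ is a $p$-group and $U_0$ is a $kH$-module of dimension
prime to $p$, then some conjugate of $X$ contains $H$.
\item If $U$ is a lattice, then $|\Gamma:X|_p$ divides its rank.
\end{enumerate}
\end{lem}

\begin{proof}
Restricting to $U_0$ and projecting back onto $U_0$ defines an
$\CO H$-homomorphism $\mu:\End_\CO(U)\to\End_\CO(U_0)$ which preserves
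the identity. Lemma \ref{mackey} gives (i). For (ii), compose $\mu$
with $(\dim_kU_0)^{-1}\tr$, and note that the trivial $H$-algebra $k$
has defect group $H$. For (iii), write $\id_U=\Tr_X^\Gamma(f)$ and take
traces: the rank of $U$ equals $|\Gamma:X|\,\tr(f)$.
\end{proof}

\begin{pro}\label{allmodules}
Let $P$ be an anchor of $\chi\in\Irr(G)$. Every $\OG e_\chi$-module $U$
is relatively $P$-projective as an $\OG$-module. This applies in
particular to every subquotient of a lattice with character $\chi$.
\end{pro}

\begin{proof}
The map $\OG e_\chi\to\End_\CO(U)$ is $G$-equivariant and sends
$e_\chi$ to $\id_U$.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}
\label{AnchorSection}

Throughout this section we put $A=\OG e_\chi$, write $1$ for its unit
element $e_\chi$, and fix $d\in A^P$ with $\Tr_P^G(d)=1$. The
$\CO(G\times G)$-module $A$ is indecomposable, as its endomorphism ring
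is $Z(A)$.

\begin{proof}[Proof of Theorem \ref{thmA}]
(a) Apply Lemma \ref{mackey} to the map $B\to A$, with $\Gamma=H=G$ and
with $X$ a defect group of $B$.

(b) This is a case of Proposition \ref{allmodules}.

(c) A simple $A$-module is a simple $kG$-module, so $O_p(G)$ acts
trivially on it. It is relatively $P$-projective by Proposition
\ref{allmodules}. Apply Lemma \ref{green}(ii) with $H=O_p(G)$ and
$U_0=k$.

(d) The order $\OP e_\chi$ is a quotient of the local ring $\OP$. The
element $d\otimes1$ of $A\otimes_{\OP e_\chi}A$ is fixed under
conjugation by $P$. Hence $\Tr_P^G(d\otimes1)$ commutes with $A$, and
multiplication sends it to $1$. This is the condition for separability.

(e) The endomorphism $a\mapsto dad$ of $A$ commutes with $P\times P$.
Its trace to $G\times G$ is $a\mapsto\Tr_P^G(d)\,a\,\Tr_P^G(d)=a$. So
$A$ has a vertex $X\le P\times P$. The map $\End_\CO(A)\to A$,
$f\mapsto f(1)$, is $\Delta G$-equivariant and sends $\id_A$ to $1$. By
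Lemma \ref{mackey}, a conjugate of $X$ contains $\Delta P$.

If $\chi$ has defect zero, then $P=1$ by (a), and so $X=1=\Delta P$.
Conversely, suppose that $\Delta P$ is a vertex. Its conjugates meet
$G\times1$ trivially, so $A$ is projective as a left $\OG$-module, by
Lemma \ref{green}(i). Its character $\chi(1)\chi$ therefore vanishes on
the nontrivial $p$-elements, and hence $|G|_p$ divides $\chi(1)$.
\end{proof}

The key to Theorem \ref{thmB}(b) is the following lemma on simple
algebras.

\begin{lem}\label{simple}
Let a finite group $H$ act on a finite-dimensional simple $k$-algebra
$S$. Suppose that $t=\Tr_1^H:S\to S$ has image $k\cdot1$, and that
$t(xy)=t(yx)$ for all $x,y\in S$.
\begin{enumerate}[\rm (i)]
\item The only $H$-stable right ideals of $S$ are $0$ and $S$.
\item Every $H$-stable unitary subalgebra $T$ of $S$ is semisimple.
\item If $S$ is a matrix algebra over $k$, then $O_p(H)=1$.
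\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\fr\ne S$ be an $H$-stable right ideal. Then
$t(\fr)\subseteq\fr\cap k\cdot1=0$, so $t(S\fr)=t(\fr S)=0$. Thus the
two-sided ideal $S\fr$ is proper, and hence zero.

(ii) The right ideal $J(T)S$ is $H$-stable. It is proper because $J(T)$
is nilpotent, so it is zero by (i).

(iii) The hypotheses survive extension of scalars, so we may take $k$
to be algebraically closed. Each $u\in R=O_p(H)$ acts as conjugation by
a unit $s_u$ of $S$, unique up to a scalar. The $s_u$ span an
$H$-stable subalgebra $T$. Since $H^2(R,k^\times)=1$, this subalgebra
is a quotient of the local algebra $kR$. By (ii) we have $T=k$, so $R$
acts trivially on $S$. Then $t=|R|\,\Tr_R^H$, and $t\neq0$ forces
$R=1$.
\end{proof}

A local point $\tau$ of $P$ on $A$ corresponds to a maximal two-sided
ideal $\fm$ of $A^P$ which contains $A_R^P$ for every proper subgroup
$R$ of $P$. Such an ideal exists. Otherwise $d\in\sum_{R<P}A_R^P$, so
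$1\in\sum_{R<P}A_R^G$, which contradicts the minimality of $P$ because
$A^G$ is local. Fix $\tau$, and put
$$S=A^P/\fm,\qquad N=N_G(P_\tau)=\{g\in N_G(P)\mid{}^g\fm=\fm\}.$$
Let $\sigma:A^P\to S$ be the canonical map. The group $N/P$ acts on the
simple $k$-algebra $S$. The computation of $\sigma\circ\Tr_P^G$ in the
next proof is due to Puig; see \cite[\S 14]{T}.

\begin{pro}\label{form}
The map $t=\Tr_P^N:S\to S$ has image $k\cdot1$ and satisfies
$t(xy)=t(yx)$. Thus Lemma \ref{simple} applies with $H=N/P$.
\end{pro}

\begin{proof}
Since $\sigma$ kills traces from proper subgroups of $P$, Mackey's
formula gives
\begin{equation}\label{eq1}
\sigma(\Tr_P^G(a))=\sum_{g\in[N_G(P)/P]}\sigma({}^ga)\qquad(a\in A^P).
\end{equation}
Take $a=d$ and group the terms by the cosets $Ng$. We obtain
$1=t(\sigma(d'))$, where $d'$ is the sum of the ${}^gd$ over
representatives $g$ of these cosets. So the image of $t$ contains
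$k\cdot1$.

Let $I$ be the intersection of the $N_G(P)$-conjugates of $\fm$ other
than $\fm$ itself, with $I=A^P$ if there are none. Then $\sigma(I)=S$
by the Chinese remainder theorem. For $a\in I$, the terms of
\eqref{eq1} with $g\notin N$ vanish. Also $\Tr_P^G(a)$ lies in
$Z(A)=\CO\cdot1$, and applying $\chi$ tells us which scalar it is.
Hence
$$t(\sigma(a))=\sigma(\Tr_P^G(a))
=\sigma\Bigl(\frac{|G:P|\,\chi(a)}{\chi(1)}\cdot1\Bigr)
\qquad(a\in I).$$
This shows that $t(S)\subseteq k\cdot1$. It also gives the symmetry of
$t$, because $\chi(ab)=\chi(ba)$.
\end{proof}

We use the basic properties of Brauer pairs \cite[\S 40]{T}. Every
$B$-Brauer pair lies in a maximal one, whose first component is a
defect group of $B$. If $(P,f)\le(D,f_D)$ and
$P\trianglelefteq Q\le D$, then $f$ is $Q$-stable and
$\Br_Q(f)\neq0$.

\begin{pro}\label{centric}
There is a $B$-Brauer pair $(P,f)$ such that $C_D(P)\le P$ for every
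$B$-Brauer pair $(D,f_D)$ containing it.
\end{pro}

\begin{proof}
Put $C=C_G(P)$ and $Z=Z(P)$. The map $c\mapsto\sigma(ce_\chi)$ extends
to an $N$-equivariant algebra homomorphism $\rho:kC\to S$. Choose a
block idempotent $f$ of $kC$ with $\rho(f)\ne0$. Since
$(\OG)^P=\CO C+\sum_{R<P}(\OG)_R^P$, we have
$\rho(\Br_P(y))=\sigma(ye_\chi)$ for all $y\in(\OG)^P$. In particular
$\rho(\Br_P(1_B))=1$, so $(P,f)$ is a $B$-Brauer pair.

By Lemma \ref{simple}(ii), the algebra $T=\rho(kC)$ is semisimple. It
is split, since $k$ is a splitting field for $C$. Hence
$T\otimes_kT^{\mathrm{op}}$ is semisimple, and there is a
$T$-$T$-bimodule projection $\mu:S\to T$. This map is $C$-equivariant.
Now $1\in S_P^N$, the group $P$ is normal in $N$, and $C\cap P=Z$, so
Lemma \ref{mackey} gives $1\in T_Z^C$. As $Z$ is central in $C$, we can
lift to an element $z\in(kC)_Z^C$ with $\rho(z)=1$. Then $zf$ is not
nilpotent, so it is a unit of the local algebra $Z(kCf)$. Therefore
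$f\in(kC)_Z^C$.

Suppose that $(P,f)\le(D,f_D)$, and put $R=C_D(P)$. Then
$\Br_{PR}(f)\ne0$. Since $C_G(PR)=C_C(R)$, this says that the Brauer
homomorphism $\Br_R$ of $kC$ does not kill $f$. But
$f\in(kC)^R_{R\cap Z}$ by Lemma \ref{mackey}. Hence $R\le Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}(e), we can choose a vertex $X\le P\times P$ of
$A$.

(a) The module $k\tenO L$ is absolutely simple. By Burnside's theorem
and Nakayama's lemma, the injective map $A\to\End_\CO(L)$ is onto. So
$L$ has vertex $P$, and every $A$-lattice in $K\tenO L$ is a scalar
multiple of $L$. On restriction to $G\times1$ and to $1\times G$, the
module $A$ becomes a sum of copies of $L$ and of $L^*$, respectively,
both of which have vertex $P$. By Lemma \ref{green}(i), the groups
$X\cap(G\times1)$ and $X\cap(1\times G)$ have order at least $|P|$.
Hence $X=P\times P$.

(b) Write $S=\End_k(V)$. The multiplicity module is $V$, acted on by
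the units of $S$ which induce the action of $N/P$. A submodule $V_0$
gives the $N$-stable right ideal $\Hom_k(V,V_0)$ of $S$. So $V$ is
simple by Lemma \ref{simple}(i), and $O_p(N)=P$ by Lemma
\ref{simple}(iii). Next take $(P,f)$ as in Proposition \ref{centric},
and a maximal $B$-Brauer pair $(D,f_D)$ containing it. Whenever
${}^g(P,f)\le(D,f_D)$, the proposition applied to
${}^{g^{-1}}(D,f_D)$ gives $C_D({}^gP)\le{}^gP$. So $P$ is centric in
the fusion system defined by $(D,f_D)$.

(c) If $D$ is abelian, then $P\le D=C_D(P)\le P$.

(d) Let $D\ge P$ be a defect group of $B$. By Lemma \ref{green}(iii)
applied to $L$, the number $|G:P|_p$ divides $\chi(1)_p=|G:D|_p$, so
$P=D$. The same lemma applied to $A$ shows that $|G\times G:X|_p$
divides $\chi(1)_p^2=|G:P|_p^2$, so $X=P\times P$.
\end{proof}

\begin{rem}\label{nonsplit}
As noted in \cite[Remark 1.7]{KKL}, Theorem \ref{thmA} holds over
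arbitrary $K$ and $k$. Here $\chi$ is the character of a simple
$KG$-module, and defect zero means that the defect group $D$ of $B$ is
trivial. Only the last sentence of our proof needs replacing.

Suppose that $A$ is projective as a left $\OG$-module, so that $\chi$
vanishes on nontrivial $p$-elements. The map $\OG\to A$ splits, and the
image of a splitting lies in $KGe_\chi$. Thus $e_\chi\in\OG$ and $A=B$.
Suppose that $1\ne u\in D$, and let $v$ run over the generators of
$\langle u\rangle$. As $B$ is a $p$-permutation
$\CO(G\times G)$-module, the trace of $(u,v)$ on $B$ is a nonnegative
integer. It is positive for $v=u$, since
$\Br_{\langle u\rangle}(1_B)\ne0$. This trace equals
$\sum_\psi\psi(u)\psi(v^{-1})$, where $\psi$ runs over the absolutely
irreducible constituents of $\chi$. These are Galois conjugate, so the
rational number $c=\sum_v\psi(v^{-1})$ does not depend on $\psi$, and
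$\chi$ is a multiple of $\sum_\psi\psi$. The sum of the traces over all
$v$ is therefore $c\sum_\psi\psi(u)=0$, a contradiction.
\end{rem}

\section{Anchors and Morita equivalences}\label{MoritaSection}

Let $M$ be a $B$-$B'$-bimodule inducing a Morita equivalence between
blocks of $\OG$ and $\CO G'$. Then $M$ is projective on either side,
its endomorphisms as a right module are the left multiplications by
elements of $B$, and symmetrically. We regard $M$ as an indecomposable
module for $\Gamma=G\times G'$, and write $\pr$, $\pr'$ for the two
projections of $\Gamma$.

The next result makes no assumption on the source of $M$. Its first
statement is due to Puig \cite[\S 6]{Puig}; see also \cite{Li,Hu} for
stable equivalences. We prove both statements by one argument.

\begin{pro}\label{morita}
Let $X$ be a vertex of $M$.
\begin{enumerate}[\rm (i)]
\item The groups $\pr(X)$ and $\pr'(X)$ are defect groups of $B$ and
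$B'$.
\item If $M$ matches $\chi\in\Irr(B)$ with $\chi'\in\Irr(B')$, then $X$
has a subgroup $Y$ such that $\pr(Y)$ and $\pr'(Y)$ are anchors of
$\chi$ and $\chi'$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $(e,e')$ be either $(1_B,1_{B'})$ or $(e_\chi,e_{\chi'})$. Then
$A=Be$ is a primitive $G$-algebra, and $em=me'$ in $K\tenO M$ for all
$m\in M$. Consider the $\CO\Gamma$-module $F=\Hom_\CO(M,eM)$ and its
fixed element $q:m\mapsto em$.

Since $M$ is projective on the right, every element of
$F^{1\times G'}$ lifts through $q$ to an endomorphism of the right
module $M$. It is therefore left multiplication by an element of $A$,
which is unique as $K\tenO B$ acts faithfully on $K\tenO M$. Thus
$A\cong F^{1\times G'}$ as $\OG$-modules, with $e$ corresponding to
$q$. It follows that $F^\Gamma=Z(A)q\cong Z(A)$, and that for $H\le G$
we have
\begin{equation}\label{eq2}
q\in F^\Gamma_{H\times G'}\iff e\in A_H^G.
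\end{equation}

As $\id_M$ is a trace from $X$, so is $q=q\circ\id_M$. Choose $Y\le X$
minimal such that $q=\Tr_Y^\Gamma(f)$ for some $f\in F^Y$. We claim
that $\pr(Y)$ is a defect group of $A$.

Since $Y\le\pr(Y)\times G'$, \eqref{eq2} shows that $\pr(Y)$ contains a
defect group $P$ of $A$. Let $\Gamma$ act on $A$ through $G$, so that
$e\in A^\Gamma_{P\times G'}$. The map $A\to F$, $a\mapsto af$, is
$Y$-equivariant and sends $e$ to $f$. Apply Lemma \ref{mackey} to this
map, and then apply $\Tr_Y^\Gamma$. This gives
$$q\in\sum_{g\in G}F^\Gamma_{Y\cap({}^gP\times G')}.$$
The summands are submodules of the cyclic module $Z(A)q$ over the local
ring $Z(A)$, so one of them contains $q$. By minimality,
$Y\le{}^gP\times G'$ for some $g$. Thus $P\le\pr(Y)\le{}^gP$, and the
claim follows.

The definition of $Y$ is symmetric in the two sides, so $\pr'(Y)$ is a
defect group of $B'e'$. For $e=e_\chi$ this is (ii). For $e=1_B$ we
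have $q=\id_M$ and hence $Y=X$, which gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{morita}(i), we can choose a vertex $X$ of $M$ with
$\pr(X)=D$ and $\pr'(X)=D'$. Let $V$ be an endopermutation source for
$X$, so that $\End_\CO(V)$ has an $X$-stable basis. Some basis element
is fixed by $X$, since otherwise $\id_V$ would be a sum of traces from
proper subgroups, whereas $V$ has vertex $X$. So the trivial module is
a summand of $\End_\CO(V)$.

Put $X_1=X\cap(G\times1)$. On restriction to $X_1$, the module $M$ is
projective. Hence so are $V$, $\End_\CO(V)$ and the trivial module, and
therefore $X_1=1$. Likewise $X\cap(1\times G')=1$. Thus $X$ is the
graph of an isomorphism $D\to D'$. For $Y$ as in Proposition
\ref{morita}(ii), this isomorphism maps the anchor $\pr(Y)$ onto the
anchor $\pr'(Y)$.

For the last statement, we recall the standard argument that a source
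algebra equivalence is given by a bimodule with trivial source.
Identify $D$ with $D'$, and the source algebras $E=iBi$ and $i'B'i'$ as
$D$-interior algebras. The bimodule in question is
$M=Bi\otimes_Ei'B'$. As $i$ is a source idempotent,
$1_B=\Tr_D^G(\sum_jx_jiy_j)$ for suitable $x_j,y_j\in B^D$; see
\cite[\S 18]{T}. The element $\Tr_D^G(\sum_jx_ji\otimes iy_j)$ splits
the multiplication map $Bi\otimes_{\OD}iB\to B$. Tensoring with $M$
shows that $M$ is a summand of $Bi\otimes_{\OD}i'B'$, and hence of
$\OG\otimes_{\OD}\CO G'\cong\Ind_{\Delta D}^\Gamma(\CO)$.
\end{proof}

\section{Navarro vertices}\label{NavarroSection}

We begin with a lower bound which holds in any finite group.

\begin{pro}\label{lower}
Let $\chi=\Ind_W^G(\gamma)$ be irreducible, where $W\le G$ and
$\gamma\in\Irr(W)$. If $\gamma^\circ$ has an irreducible constituent
$\varphi$ of degree prime to $p$, then every Sylow $p$-subgroup $Q$ of
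$W$ lies in an anchor of $\chi$.
\end{pro}

\begin{proof}
A simple $kW$-module $U_0$ with Brauer character $\varphi$ is a
subquotient of a lattice with character $\gamma$. So $U=\Ind_W^G(U_0)$
is a subquotient of a lattice with character $\chi$. By Proposition
\ref{allmodules}, it is projective relative to an anchor. Now
$\Res^W_Q(U_0)$ is a summand of $\Res^G_Q(U)$, and Lemma
\ref{green}(ii) applies.
\end{proof}

Let $G$ be $p$-solvable, and let $(Q,\delta)$ be a Navarro vertex of
$\chi$. By the definition in \cite{N}, there is a subgroup $W$ with
Sylow $p$-subgroup $Q$, and there are a $p'$-special
$\alpha\in\Irr(W)$ and a $p$-special $\beta\in\Irr(W)$, such that
$$\chi=\Ind_W^G(\alpha\beta),\qquad\delta=\Res^W_Q(\beta).$$
We use the following facts about special characters.
\begin{enumerate}[(S1)]
\item The degree $\alpha(1)$ is prime to $p$. This is part of the
definition.
\item The values of $\beta$ lie in the field generated over
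$\mathbb{Q}$ by the $|W|_p$-th roots of unity \cite[Theorem 6.5]{G}.
\item If $p$ is odd and $\beta^\circ\in\IBr(W)$, then $\beta(1)=1$
\cite[Lemma 2.1]{N11}.
\end{enumerate}
Fact (S3) enters only in the equality for odd $p$ in Theorem
\ref{thmD}.

\begin{proof}[Proof of Theorem \ref{thmD}]
A lattice with character $\chi$ can be induced from $W$, and is then
relatively $Q$-projective. By Theorem \ref{thmB}(a), the group $Q$
contains an anchor $P$. If $\delta=1_Q$, then $\beta(1)=1$. If $p$ is
odd, the same holds by (S3), since the irreducibility of
$\chi^\circ=\Ind_W^G(\alpha^\circ\beta^\circ)$ forces that of
$\beta^\circ$. In both cases $\chi(1)_p=|G:Q|_p$ by (S1). By Lemma
\ref{green}(iii), this number is divisible by $|G:P|_p$, so $P=Q$.
\end{proof}

The first paragraph of the final proof is a variant of an argument of
Navarro recorded in \cite[Lemma 6.3]{KKL}.

\begin{proof}[Proof of Theorem \ref{thmE}]
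The values of $\beta^\circ$ are sums of roots of unity of order prime
to $p$, so they are rational by (S2). Thus $\beta^\circ$ is self-dual.
Its degree is odd, so it has a self-dual irreducible constituent. In a
group of odd order only the identity is conjugate to its inverse. By
Brauer's permutation lemma, applied to the Brauer character table of
$W$, that constituent is therefore the trivial one.

It follows that every irreducible constituent of $\alpha^\circ$ occurs
in $(\alpha\beta)^\circ$. By (S1), one of them has degree prime to $p$.
Proposition \ref{lower} completes the proof.
\end{proof}

\begin{rem}
The body of \cite{KKL} contains two refinements which our proofs bypass
and do not reprove: the description of anchors inside a source algebra
\cite[Theorem 4.1]{KKL}, and the existence, for groups of odd order, of
a lattice with character $\chi$ and vertex $Q$
\cite[Theorem 6.4]{KKL}.
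\end{rem}

\begin{thebibliography}{99}

\bibitem{Bar} L.~Barker, Defects of irreducible characters of
$p$-soluble groups, \emph{J. Algebra} \textbf{202} (1998), 178--184.

\bibitem{BR} M.~Brou\'e and G.~R.~Robinson, Bilinear forms on
$G$-algebras, \emph{J. Algebra} \textbf{104} (1986), 377--396.

\bibitem{G} D.~Gajendragadkar, A characteristic class of characters of
finite $\pi$-separable groups, \emph{J. Algebra} \textbf{59} (1979),
237--259.

\bibitem{Gr} J.~A.~Green, Some remarks on defect groups,
\emph{Math. Z.} \textbf{107} (1968), 133--150.

\bibitem{Hu} X.~Huang, On stable equivalences of Morita type with
twisted diagonal vertices, arXiv:2512.06856.

\bibitem{KKL} R.~Kessar, B.~K\"ulshammer and M.~Linckelmann, Anchors of
irreducible characters, \emph{J. Algebra} \textbf{475} (2017),
113--132. Numbering as in arXiv:1511.02380.

\bibitem{K} R.~Kn\"orr, On the vertices of irreducible modules,
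\emph{Ann. of Math.} \textbf{110} (1979), 487--499.

\bibitem{Li} C.~Li, On stable equivalences of Morita type and nilpotent
blocks, arXiv:2405.18210.

\bibitem{N} G.~Navarro, Vertices for characters of $p$-solvable groups,
\emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 2759--2773.

\bibitem{N11} G.~Navarro, Modularly irreducible characters and normal
subgroups, \emph{Osaka J. Math.} \textbf{48} (2011), 329--332.

\bibitem{PiPu} C.~Picaronny and L.~Puig, Quelques remarques sur un
th\`eme de Kn\"orr, \emph{J. Algebra} \textbf{109} (1987), 69--73.

\bibitem{P} W.~Plesken, Vertices of irreducible lattices over
$p$-groups, \emph{Comm. Algebra} \textbf{10} (1982), 227--236.

\bibitem{Puig} L.~Puig, \emph{On the Local Structure of Morita and
Rickard Equivalences between Brauer Blocks}, Progress in Mathematics
178, Birkh\"auser, Basel, 1999.

\bibitem{TD} J.~Th\'evenaz, Duality in $G$-algebras, \emph{Math. Z.}
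\textbf{200} (1988), 47--85.

\bibitem{T} J.~Th\'evenaz, \emph{$G$-Algebras and Modular
Representation Theory}, Oxford University Press, 1995.

\end{thebibliography}

\end{document}
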